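# Orbital-FFLO state from purely repulsive interactions in a chain of strontium-87 atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether pairs formed from the two clock states of an alkaline-earth atom can be the leading order of a one-dimensional gas with unequal orbital populations when all four couplings are repulsive. At weak coupling they cannot if more than two nuclear spin states are populated. With two spin states they can. For an explicit range of couplings, which contains the measured values for ⁸⁷Sr, we prove that the renormalization group flow reaches an SO(6)-symmetric strong-coupling regime. A small orbital imbalance then produces a spin-gapped liquid whose slowest correlation is that of finite-momentum interorbital pairs. We locate the boundaries of this orbital-FFLO state and obtain its universal exponent from the Bethe ansatz. The pair correlations decay more slowly than $1/r$. Neither an attractive channel nor a scattering resonance is needed.

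---

Fermionic alkaline-earth atoms in the clock states $g$ ($^1S_0$) and $e$ ($^3P_0$) realize a two-orbital model with spin-independent interactions [1]. The population of each nuclear spin state is conserved. One can therefore choose the number $N$ of occupied spin states, and the model has SU($N$) symmetry. There are four scattering lengths: $a_g$ and $a_e$ for two atoms in the same orbital, and $a_\pm$ for the orbitally symmetric and antisymmetric $ge$ pairs. All four are positive in ⁸⁷Sr [2] and in ¹⁷³Yb [3]. In a tube the one-dimensional couplings are [4]

$$g_\nu\propto\frac{a_\nu}{1-a_\nu/a_c},\tag{1}$$

with a common prefactor and a length $a_c$ of the order of the transverse oscillator length. Before the first confinement-induced resonance, every coupling is repulsive.

Szirmai [5] predicted from a semiclassical treatment that both isotopes support an orbital Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state, almost independently of $N$. In this state $ge$ pairs with momentum $Q=k_F^g-k_F^e$ have the slowest correlations. Bois, Fromholz and Lecheminant [6] objected that a spin gap makes pairs short ranged when $N>2$. For distinct Fermi momenta and the measured signs of the couplings, they found a gapless Luttinger liquid. For $N=2$, equal populations and $g_g=g_e$, renormalization group (RG) studies found a spin gap and zero-momentum interorbital pairing [7,8]. Finite-momentum pairing is known for two inequivalent chains coupled by antiferromagnetic exchange [9,10], but the exchange in both isotopes is ferromagnetic. To our knowledge, no controlled calculation has produced an orbital-FFLO state with their couplings.

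Here we show that ⁸⁷Sr with two spin states has such a state. It occurs at small imbalance, between the regimes of Refs. [6] and [7,8]. We combine three established ideas: the FFLO onset as a commensurate-incommensurate transition [11], symmetry enlargement under the RG [7,12], and the exact solution of a doped Gross-Neveu model [13]. Our physical inputs are bosonization, the one-loop RG and that solution. The properties of the flow and of the Bethe equation that we need are proved below.

We take the chain of Refs. [1,5] at generic filling, with equal hopping in the two orbitals and equal populations of the occupied spin states. We set $\hbar$ and the lattice constant to one. Two atoms on a site interact through $\sum_\nu g_\nu\Pi_\nu$, where $\Pi_\nu$ projects on the channels $\nu=g,e,+,-$. The spin state is symmetric in the last channel and antisymmetric in the other three. Define

$$\begin{gathered}\bar g=\tfrac12(g_g+g_e),\qquad J=g_+-g_-,\qquad W=g_++g_-,\\ Y=\max(3g_--g_+,0),\qquad G=\sqrt{(2g_g-J)(2g_e-J)}.\end{gathered}$$

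We consider positive couplings with

$$0<J<2\min(g_g,g_e),\qquad \frac{4(2\bar g+J)Y}{WG}+\frac{2Y^2}{G^2}+\frac{Y^2}{W^2}<3.\tag{2}$$

Only ratios of couplings enter these conditions.

Our main result concerns $N=2$ in the weak-coupling limit, at fixed ratios obeying (2). There are three momentum scales $m\ll Q_P\le Q_S\ll k_F$. The spin sector is gapped for $Q<Q_S$. For $Q<Q_P$ the singlet $ge$ pair correlation, $\cos(Qr)/r^{\eta_P}$, decays more slowly than any other connected correlation of local operators, and $\eta_P<1$. At any fixed $Q/m>0$,

$$\eta_P=\tfrac12(1+K_-),\qquad 0.49<K_-<1,\tag{3}$$

where $K_-$ is a universal function of $Q/m$. The limit is taken either at fixed $Q/m$ or at fixed $\bar g\ln(k_F/Q)$.

Strontium satisfies (2). Its scattering lengths are $(a_g,a_e,a_+,a_-)=(96.2,\,176,\,169,\,68)\,a_0$ [2]. For weak confinement they give $J=101$, $W=237$, $Y=35$ and $G=151.5$ in common units, so the last expression in (2) equals $1.58$. The later values $a_+\approx160\,a_0$ and $a_-\approx69\,a_0$ [14] give about $2.05$.

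For the first set of values, the conditions hold for every $a_c>340\,a_0$ in Eq. (1). Indeed, $2g_g-J$ decreases as the tube is tightened and is still positive at that value. Also, $Y$ vanishes for $a_c<656\,a_0$. For larger $a_c$ we have $Y\le35$, $W\ge237$, $G\ge136$ and $2\bar g+J\le505$, which bounds the expression by $2.4$.

We first explain why two spin states are necessary. At distances beyond $1/Q$, scattering that exchanges the orbitals of a right mover and a left mover oscillates and drops out. What remains is a two-component Luttinger liquid for the densities, together with three spin couplings [6]. The couplings $\lambda_g$ and $\lambda_e$ act between counterpropagating spin currents of one orbital, and $\lambda$ acts between those of different orbitals. Each obeys $\dot x=x^2$, where the dot is the derivative with respect to the logarithmic length $l$.

An operator that removes $n_{\alpha R}$ right movers and $n_{\alpha L}$ left movers from orbital $\alpha$ has correlations $r^{-\eta}$, with [15]

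$$\eta=\eta_s+\frac{\mathcal N^TK^{-1}\mathcal N+\mathcal D^TK\mathcal D}{2N}.\tag{4}$$

Here $\mathcal N_\alpha=n_{\alpha R}+n_{\alpha L}$ and $\mathcal D_\alpha=n_{\alpha R}-n_{\alpha L}$. For bilinears in a gapless spin sector, $\eta_s=2-2/N$. To first order in the couplings the Luttinger matrix is

$$K_{\alpha\alpha}=1-\frac{(N-1)g_\alpha}{2\pi v_\alpha},\qquad K_{ge}=-\frac{(N-1)g_++(N+1)g_-}{2\pi(v_g+v_e)},$$

where $v_\alpha$ are the Fermi velocities.

Put $K_\pm=\frac12(K_{gg}+K_{ee})\pm K_{ge}$, and let $\eta_g,\eta_e$ be the exponents of the two $2k_F$ density waves. Then Eq. (4) gives

$$\eta_P-\tfrac12(\eta_g+\eta_e)=\frac2N(1-K_+)>0.\tag{5}$$

The total-density coupling commutes with all other couplings, so $K_+$ is not renormalized at distances below $1/Q$. Thus (5) holds at any imbalance for which the spin sector stays gapless. With weak repulsion, pairs can lead only in the presence of a spin gap. They must then be spin singlets, which requires $N=2$ [6].

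From now on $N=2$ and $Q\ll k_F$, so both orbitals have the same velocity $v$. At distances below $1/Q$ all scattering processes act. The vertex between a right mover 1 and a left mover 2 is $\Gamma=2\sum_\nu g_\nu\Pi_\nu$. With spin Pauli matrices $\sigma$ and orbital Pauli matrices $\tau$, write

$$\begin{aligned}\frac{2\Gamma}{\pi v}={}&S+S'(\tau_1^z+\tau_2^z)+z\,\tau^z_1\tau^z_2+y\,\tau_1^\perp\!\cdot\tau_2^\perp\\&+\sigma_1\!\cdot\sigma_2\left(\lambda_gP_{gg}+\lambda_eP_{ee}+\lambda P_{ge}-w\,\tau_1^\perp\!\cdot\tau_2^\perp\right).\end{aligned}$$

The $P$'s project on two $g$ atoms, two $e$ atoms, or one of each. With the $g_\nu$ measured in units of $4\pi v$, the bare values are

$$\begin{gathered}S=2\bar g+g_++3g_-,\qquad S'=g_g-g_e,\qquad z=2\bar g-g_+-3g_-,\\ y=g_+-3g_-,\qquad w=W,\qquad \lambda_\alpha=-4g_\alpha,\qquad \lambda=-2J.\end{gathered}$$

In this notation $K_+=1-S$ and $K_-=1-z$ at weak coupling.

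For $\Gamma=\sum_iA_i\otimes B_i$, the two one-loop diagrams give $\dot\Gamma=-(4\pi v)^{-1}\sum_{ij}[A_i,A_j]\otimes[B_i,B_j]$. Introduce

$$\kappa_\alpha=\tfrac12(\lambda-\lambda_\alpha),\qquad \kappa=\tfrac12(\kappa_g+\kappa_e),\qquad s=\lambda-\kappa .$$

Then $S$ and $S'$ are constant, and

$$\begin{gathered}\dot z=y^2+3w^2,\qquad \dot y=zy+3\kappa w,\qquad \dot w=(z+2s)w+\kappa y,\\ \dot\lambda=\lambda^2+2w(w+y),\qquad \dot\lambda_\alpha=\lambda_\alpha^2+2w(w-y).\end{gathered}\tag{6}$$

For $g_g=g_e$ these reduce to the equations of Ref. [7]. They imply

$$\dot\kappa_\alpha=2(\lambda-\kappa_\alpha)\kappa_\alpha+2wy,\qquad \dot s=s^2+2w^2+\kappa^2+\tfrac12(\kappa_g-\kappa_e)^2.\tag{7}$$

Initially $\kappa_\alpha=2g_\alpha-J>0$ and $s=s_0=-(2\bar g+J)$.

We claim that under conditions (2), the quantities $w$, $w+y$ and $\kappa_\alpha$ stay positive, and the flow diverges at a finite $l_*$ with

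$$z\simeq y\simeq w\simeq\kappa_\alpha\simeq s\simeq\frac\lambda2\simeq\frac1{4(l_*-l)}.\tag{8}$$

The proof has five steps.

(i) *Positivity.* The region $y\ge0$, $w>0$, $\kappa_\alpha>0$ is invariant. In it, the derivative of each of these variables is a multiple of that variable plus a nonnegative term.

If $y$ starts negative, put $\tilde\kappa=\sqrt{\kappa_g\kappa_e}\le\kappa$ and

$$q=-\frac{y}{w\tilde\kappa},\qquad t=-\frac y{\tilde\kappa},\qquad \rho=-\frac yw .$$

Equations (6) and (7) give

$$\begin{aligned}\dot q&=-4sq-(\kappa/\tilde\kappa)(3-2t^2-\rho^2),\\ \dot t&=(z-2s)t-(w\kappa/\tilde\kappa)(3-2t^2),\\ \dot\rho&=-2s\rho-\kappa(3-\rho^2).\end{aligned}$$

The second condition in (2) says that $c\equiv3-4|s_0|q_0-2t_0^2-\rho_0^2>0$, and $J>0$ gives $\rho_0<1$. The variable $s$ increases. The combination $z-2s$ starts below $4|s_0|$ and decreases while $\rho<1$. Hence, as long as $q,t,\rho$ do not exceed their initial values,

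$$\dot q\le-c,\qquad \dot t\le-c\,w\kappa/\tilde\kappa,\qquad \dot\rho\le-c\,\kappa .$$

So they never exceed them. Moreover, $w\kappa/\tilde\kappa$ and $\kappa$ are integrable over the interval on which $y<0$. Since

$$(\ln\tilde\kappa)^{\boldsymbol\cdot}=2s-2t\,w\kappa/\tilde\kappa,\qquad(\ln w)^{\boldsymbol\cdot}=z+2s-\rho\kappa,$$

neither $\tilde\kappa$ nor $w$ can reach zero. The flow therefore enters the invariant region by $l=q_0/c$, unless it diverges first. In every case $w+y$ is at least a fixed positive multiple of $w$, so $\lambda$ increases.

(ii) *The flow diverges.* The combination $I=z+s+2w$ vanishes initially and obeys

$$\dot I=2wI+(y+\kappa)^2+(w+s)^2+\tfrac12(\kappa_g-\kappa_e)^2.$$

Suppose the solution existed for all $l$. Then $y$ would become positive, and $I$ would eventually exceed a positive constant. By (7), $s$ would rise to zero from below and $w^2$ would be integrable. Thus $z\ge I-2w$ would be positive at some $l$. Because $z$ increases, $z+2s$ would eventually exceed a positive constant. Then $w$ would grow exponentially, which contradicts the integrability of $w^2$.

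(iii) *The integral $\int^{l_*}\lambda\,dl$ is infinite.* The equation

$$(y/w)^{\boldsymbol\cdot}=-2s\,y/w+\kappa(3-y^2/w^2)$$

keeps $y/w$ bounded on $[0,l_*)$. Hence $\dot z$ and $w|y|$ are at most a constant times $\dot\lambda$. Suppose $\lambda$ were integrable. Then $z$ and, by (7), $\kappa_\alpha$ would be bounded by a constant times $1+|\lambda|$. The equation for $\dot w$ would keep $w$ bounded. Gronwall's inequality applied to $\dot\lambda\le\lambda^2+\text{const}$ would then bound $\lambda$, and no coupling would diverge.

In particular $\lambda$ becomes positive. This also excludes a divergence with $y<0$, because in that case

$$\left(\ln\frac w\lambda\right)^{\boldsymbol\cdot}\ge z_0-3\kappa+\lambda\left(1-\frac{2w^2}{\lambda^2}\right).$$

With $\kappa$ integrable, $w/\lambda$ would be bounded away from zero. Then $w$ would not be integrable, contrary to (i).

(iv) *Three ratios vanish.* Once $\lambda$ and $y$ are positive, the ratios $A_\alpha=\lambda_\alpha/\lambda$ and $U=(w-y)/(w+y)$ are all less than one. They obey

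$$\begin{aligned}\dot A_\alpha&=-2\kappa_\alpha A_\alpha+\frac{2w(w+y)}\lambda\,(U-A_\alpha),\\ \dot U&=-2\kappa U+\frac{2w\lambda}{w+y}\left(\frac{A_g+A_e}2-U\right).\end{aligned}$$

Thus $\max(A_g,A_e,U,0)$ cannot increase, and $\kappa_\alpha=\lambda(1-A_\alpha)/2\ge c'\lambda$ for some $c'>0$. The largest of $|A_g|,|A_e|,|U|$ then decays at least as fast as $\exp(-2c'\int\lambda\,dl)$. By (iii), it tends to zero.

(v) *The remaining ratios converge.* Put $X=z/\lambda$ and $V=4w^2/\lambda^2$, and use $\int\lambda\,dl$ as the time. Up to factors $1+o(1)$ in the individual terms,

$$X'=V-X(1+V),\qquad V'=2V\left(X+\tfrac12-V\right).$$

The limit points of $X$ lie in $[0,1]$, so those of $V$ lie in $[\frac12,\frac32]$. The upper limits satisfy $X_+\le V_+/(1+V_+)$ and $V_+\le X_++\frac12$. The lower limits satisfy the reversed inequalities. Hence $V_+\le1\le V_-$, so $V\to1$ and $X\to\frac12$. Finally $\dot z\simeq4z^2$, which proves (8).

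We can now restore the imbalance. Because (6) is homogeneous, $l_*$ is proportional to $1/\bar g$. It sets the scale $m$ through $\ln(k_F/m)\simeq l_*$. For $l_Q=\ln(k_F/Q)<l_*$, the couplings are still small when the $y$ and $w$ terms drop out. Beyond $l_Q$ the coupling $z$ is frozen, and the three spin couplings flow independently.

Both $\lambda$ and $z$ increase monotonically to infinity, starting from $\lambda<0$ and $z<S$. There are therefore unique scales $l_S,l_z<l_*$ with

$$\lambda(l_S)=0,\qquad z(l_z)=S.$$

We define $l_P=\max(l_S,l_z)$ and $Q_{S,P}=k_Fe^{-l_{S,P}}$.

The positivity of $\kappa_\alpha$ means that $\lambda_\alpha<\lambda$. For $l_Q<l_S$ all three spin couplings are thus negative, and we recover the gapless liquid of Ref. [6]. For $l_Q>l_S$ the coupling $\lambda$ is positive and diverges while the $\lambda_\alpha$ are still small. The orbital-exchange processes have turned the ferromagnetic exchange into an antiferromagnetic one.

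The resulting spin sector is that of the weakly coupled Kondo-Heisenberg chain [6,9]. The spins of the branches $(gR,eL)$ form one gapped sector, and those of $(gL,eR)$ form another. Singlet bilinears in either sector have a nonzero spin amplitude, so $\eta_s=0$ for them. An operator with an odd number of fermions in either sector creates a massive spinon and is short ranged.

All algebraic correlations therefore have even $n_{gR}+n_{eL}$ and even $n_{gL}+n_{eR}$. Define the integers

$$\begin{aligned}j_{1,2}&=\tfrac12(n_{gR}+n_{eL})\pm\tfrac12(n_{gL}+n_{eR}),\\ j_{3,4}&=\tfrac12(n_{gR}-n_{eL})\pm\tfrac12(n_{eR}-n_{gL}).\end{aligned}$$

They satisfy $j_1\equiv j_2$ and $j_3\equiv j_4\pmod 2$, and Eq. (4) becomes

$$\eta=\tfrac12\left(j_1^2/K_++j_2^2K_-+j_3^2K_++j_4^2/K_-\right).$$

We have omitted cross terms of order $S'$. They vanish for the two leading operators. These are the singlet pair $\psi_{gR\uparrow}\psi_{eL\downarrow}-\psi_{gR\downarrow}\psi_{eL\uparrow}$, with momentum $Q$, and the orbital wave $\sum_\sigma\psi^\dagger_{gR\sigma}\psi_{eL\sigma}$. Their exponents are

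$$\eta_P=\tfrac12\left(K_+^{-1}+K_-\right),\qquad \eta_O=\tfrac12\left(K_++K_-^{-1}\right).\tag{9}$$

The next candidates have exponents $2K_\pm$, $2/K_\pm$ and $2$. For $K_+\to1$, the pair is the slowest operator precisely when $\frac13<K_-<K_+$. With $K_+=1-S$ and $K_-=1-z(l_Q)$, this means $l_Q>l_z$. Table I collects the outcome.

| Imbalance | Spin gap | $\eta_P$ | Slowest correlation |
|---|---|---|---|
| $Q>Q_S$ | no | $2+(S-z)/2$ | density, spin or orbital wave |
| $Q_P<Q<Q_S$ | yes | $1+(S-z)/2>1$ | orbital wave |
| $m\ll Q<Q_P$ | yes | $1+(S-z)/2<1$ | **orbital FFLO** |
| $Q/m$ fixed | yes | $(1+K_-)/2<1$ | **orbital FFLO** |

*Table I. Phases of the two-spin chain under conditions (2). Here $z=z(l_Q)$. The second row is absent if $l_z\le l_S$.*

It remains to treat $Q\sim m$, where the flow reaches the ray (8). The spin and orbital modes can be represented by two triplets of Majorana fermions. On the ray, reversing the sign of the left-moving spin triplet makes all fifteen current couplings equal, which gives the SO(6) Gross-Neveu model [7]. The orbital polarization is an SO(6) generator built from two orbital Majorana fermions, so this transformation leaves it unchanged.

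We use the known solution of that model in a field coupled to one generator [13,16]. The ground state is a Fermi sea of the fundamental fermions of mass $m$ and unit charge, and the other particles remain massive. Their density here is $Q/\pi$. Since no further gap closes, Eq. (9) continues to apply. For a rapidity interval of length $b$,

$$\xi(\theta)+\int_0^bR(\theta-\theta')\xi(\theta')\,d\theta'=1,\qquad K_-=\xi(0)^2,\tag{10}$$

where the kernel has the Fourier transform

$$1+\hat R(\omega)=\frac{1+e^{-\pi|\omega|/2}}{1+e^{-\pi|\omega|}}.$$

The same equation with right-hand side $m\cosh(\theta-b/2)$ has a solution whose integral is $2Q$. This fixes $b$ in terms of $Q/m$. In the analogous SO(8) problem, $K<1$ was found by numerical evaluation [13]. We now prove that $0.7<\xi(0)<1$ for every $b>0$, which gives (3).

Since $\hat R\ge0$, the operator $(1+R)^{-1}$ has norm at most one on $L^2(0,b)$. Parseval's identity gives

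$$\int_0^\infty R^2\,d\theta=\frac{1}{\pi^2}\left(\frac{\ln2}2-\frac\pi4+\frac12\right)<0.08^2.$$

Let $\Phi(\theta)=\int_0^\theta R$ and $u=2\theta/\pi$. Expanding $\hat R$ in exponentials gives

$$\pi\Phi=T_1-T_3+T_5-\cdots,\qquad T_n=\arctan\frac u{n(n+1)+u^2}.$$

The terms decrease with $n$. For $\theta>0$ we therefore have

$$0<T_1-T_3\le\pi\Phi\le T_1<0.34,\qquad \int_0^\infty\Phi^2\,d\theta\le\frac1{8\sqrt2}<0.3^2.$$

Extend $\xi$ by zero outside $[0,b]$. On this interval, $1-\xi=(1+R)^{-1}[\Phi(\theta)+\Phi(b-\theta)]$, which has norm at most $0.6$. Writing $\xi=1-(1-\xi)$ and using the Cauchy-Schwarz inequality, we find on the whole line

$$|R*\xi|\le2\cdot\frac{0.34}\pi+0.08\sqrt2\cdot0.6<0.3.\tag{11}$$

This proves $\xi(0)>0.7$.

For the upper bound, first let $b\le2\pi$. Differentiating (10) gives $\xi'=-\xi(0)\chi$, with $\chi=(1+R)^{-1}[R(\theta)-R(b-\theta)]$. Integrating (10) by parts at $\theta=0$ then gives

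$$\frac1{\xi(0)}=1+\Phi(b)+\int_0^b\Phi\chi\,d\theta.\tag{12}$$

The function $\chi$ has zero mean and norm at most $0.16$. Subtracting half of its maximum from $\Phi$, we bound the last term by $0.08\sqrt b\,\max_{[0,b]}\Phi\le0.201\max_{[0,b]}\Phi$. We compare this with $\Phi(b)$, taking $u=2b/\pi$.

- For $u\le\sqrt2$, the function $T_1$ is increasing and $T_1-T_3>0.7\,T_1$.
- For $\sqrt2\le u\le4$, we have $\tan(T_1-T_3)=10u/(u^4+15u^2+24)\ge1/13$. Hence $T_1-T_3>0.076>0.201\times0.34$.

In both cases $\Phi(b)$ exceeds the modulus of the last term, so $\xi(0)<1$.

For $b\ge2\pi$ we use the Wiener-Hopf factorization. The inverse Fourier transform of $\ln(1+\hat R)$ is

$$h(\theta)=-\frac1{4\theta^2}+\frac1{2\theta\sinh\theta}-\frac1{2\theta\sinh2\theta}.$$

Let $h_+$ be its restriction to $\theta>0$, and define $\gamma$ by the convolution exponential $\delta-\gamma=\exp(-h_+)$. Then $\int\gamma=0$, because $\hat R(0)=0$. With $\tilde\gamma(\theta)=\gamma(-\theta)$, we have $(\delta-\tilde\gamma)*(\delta+R)=\exp(h_+)$. The right side is $\delta$ plus a function supported on $\theta>0$. Applying this identity to $\xi$ at $\theta=0^+$ gives

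$$\xi(0)=1+\int_b^\infty\gamma(\theta)\,[1-(R*\xi)(\theta)]\,d\theta.\tag{13}$$

By (11), it suffices to show that $\gamma<0$ for $\theta\ge2\pi$.

We have $|h|\le p(\theta)\equiv\min(\frac1{12},\frac1{4\theta^2})$. The first bound holds because $\hat h\ge0$ and $h(0)=1/12$, and the second follows from the explicit formula. For $0\le x\le\theta/2$, we also have $p(\theta-x)\le p(\theta)(1+6x/\theta)$. On the half-line this gives

$$\frac{(p*p)(\theta)}{p(\theta)}\le2\int_0^{\theta/2}p(x)\left(1+\frac{6x}\theta\right)dx\le\frac{2+3e^{-5/6}}{2\sqrt3}<1.$$

Summing the exponential series yields $|\gamma-h|\le(e-2)p<0.18/\theta^2$. For $\theta\ge2\pi$ we have $h<-0.238/\theta^2$, so $\gamma<0$. This completes the proof of (3).

The advantage of the pairs stays finite as the bare couplings tend to zero. At $b=\pi/\sqrt2$, for example, Eq. (12) gives $1/\xi(0)>1.063$. Hence $\eta_P<0.945$ and $\eta_O>1.06$. For large $b$, Eq. (13) gives

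$$K_-\simeq1-\frac1{2b}\simeq1-\frac1{4\ln(Q/m)}.$$

This equals $1-z(l_Q)$ on the ray (8), so the Bethe ansatz and the RG agree where they overlap.

In summary, a weakly interacting ⁸⁷Sr chain with two nuclear spin states has an orbital-FFLO phase with unbroken spin symmetry, although all four of its couplings are repulsive. This establishes the state proposed in Ref. [5] for measured scattering lengths, through a different mechanism. Contrary to that proposal, the number of spin states is decisive at weak repulsion.

The result is asymptotic. The ratio $Q_P/m$ grows exponentially as the coupling weakens, but $Q_P/k_F$ is exponentially small. We have not determined the width of the phase at laboratory couplings, and we have neglected the trap and inelastic $ee$ collisions. The edge $Q/m\lesssim S$, where $1-K_-$ is comparable to $1-K_+$, lies outside the limit taken here. The analysis also leaves open the vicinity of the resonances and the two-spin ¹⁷³Yb chain, whose large exchange violates (2).

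---

[1] A. V. Gorshkov *et al.*, Nat. Phys. **6**, 289 (2010).

[2] X. Zhang *et al.*, Science **345**, 1467 (2014).

[3] F. Scazza *et al.*, Nat. Phys. **10**, 779 (2014); G. Cappellini *et al.*, Phys. Rev. Lett. **113**, 120402 (2014).

[4] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998).

[5] E. Szirmai, arXiv:1603.08505; see also arXiv:1307.7558.

[6] V. Bois, P. Fromholz, and P. Lecheminant, arXiv:1602.00866.

[7] H. C. Lee, P. Azaria, and E. Boulat, arXiv:cond-mat/0310003.

[8] H. Nonne, E. Boulat, S. Capponi, and P. Lecheminant, arXiv:1012.2036.

[9] O. Zachar and A. M. Tsvelik, Phys. Rev. B **64**, 033103 (2001); E. Berg, E. Fradkin, and S. A. Kivelson, Phys. Rev. Lett. **105**, 146403 (2010).

[10] H. Oh, J. May-Mann, and Y.-H. Zhang, arXiv:2602.04945.

[11] K. Yang, Phys. Rev. B **63**, 140511 (2001).

[12] H.-H. Lin, L. Balents, and M. P. A. Fisher, Phys. Rev. B **58**, 1794 (1998).

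[13] R. Konik, F. Lesage, A. W. W. Ludwig, and H. Saleur, arXiv:cond-mat/9806334.

[14] A. Goban *et al.*, Nature **563**, 369 (2018).

[15] T. Giamarchi, *Quantum Physics in One Dimension* (Oxford University Press, 2004).

[16] P. Forgács, F. Niedermayer, and P. Weisz, Nucl. Phys. B **367**, 123 (1991); J. Evans and T. Hollowood, Nucl. Phys. Proc. Suppl. **45A**, 130 (1996). The scattering amplitude is also given in M. Mariño and T. Reis, arXiv:1909.12134.
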